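\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
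\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\oblv}{\operatorname{oblv}}

\title{Generalized Whittaker Kernels and the Serre Ideals of $\mathcal{D}(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a simply connected group, Gannon proved that the eventually coconnective part of the kernel of Whittaker averaging on $\D(G/N)$ is generated, under the Hecke action, by objects coming from rank-one parabolics. We determine the corresponding category for every reductive group and every nilpotent orbit. It has a finite irredundant set of generators, each induced from a rigid highest weight module for a Levi subalgebra. More generally, we describe all Serre ideals of $\D(G)$ by generators of this kind.

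We show that these objects generate the whole kernel only in the two trivial cases, and that the whole kernel is always the left completion of what they generate. We also extend the description to $G$-categories, and answer a question of Dhillon and F\ae rgeman on singular support.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $G$ be a connected complex reductive group with Borel subgroup $B=TN$. Whittaker averaging on $\D(G/N)$ is the form taken by Soergel's functor $\mathbb V$ when the central character varies, and the main theorem of \cite{Gan} gives generators for the eventually coconnective part of its kernel. This functor is attached to the regular nilpotent orbit. We solve the same problem for all nilpotent orbits (Theorem \ref{main}), and then for all Serre ideals of $\D(G)$ (Theorem \ref{serre}). We also decide when the restriction to eventually coconnective objects can be dropped (Theorem \ref{whole}).

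\subsection{The Degenerate Subcategory}
We view $\D(G/N)$ as the full subcategory of right $N$-equivariant objects of $\D(G)$. It is a right module over $\HN=\D(N\backslash G/N)$. Let $\D(G/N)_{\deg}$ be the subcategory generated by the eventually coconnective objects killed by Whittaker averaging $\D(G/N)\to\D(G/_\psi N^-)$. Our starting point is the following result.

\begin{Theorem}[{\cite[Theorem 1.9]{Gan}}]\label{gannon}
For simply connected $G$, the right $[P,P]$-monodromic objects, with $P$ running over the rank-one parabolics, generate $\D(G/N)_{\deg}$ as a right $\HN$-category.
\end{Theorem}

Later work has described Whittaker kernels microlocally. For the regular orbit, see F\ae rgeman--Raskin \cite{FR} and Taylor \cite{Tay}. The closest work on other orbits is that of Dhillon--F\ae rgeman \cite[\S1.8]{DF}. They fix one twist, and express the generalized Whittaker kernels on twisted $\D$-modules on $G/B$ through a singular support condition in the Hecke category. At a fixed twist the relevant ideals are the familiar cell ideals; see for example \cite{BFO}. Here the twist varies, and the problem is to find generators that account for all twists at once.

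\subsection{Generalization to Other Orbits}

\subsubsection{Generalized Whittaker Kernels}
Identify $\g$ with $\g^*$ by an invariant form, and let $\N$ be the nilpotent cone. An $\mathfrak{sl}_2$-triple through $e\in\N$ grades $\g$. Let $M$ be the unipotent group whose Lie algebra $\mathfrak m$ is the sum of $\g(\le-2)$ and a Lagrangian subspace of $\g(-1)$. It carries the character $\chi=(e,-)$. Put
\[\W_e=\D(G/_\chi M),\qquad \Ker_e=\{\F\in\D(G):\F\star\W_e=0\}.\]
Thus $\F\in\Ker_e$ when $(M,\chi)$-averaging kills all right convolutions of $\F$.

\begin{Definition}
For a closed $G$-stable subset $Y\subseteq\N$, put $\Ker_Y=\bigcap_{e\in\N\setminus Y}\Ker_e$. Let $\I_Y$ be the subcategory generated by the eventually coconnective objects of $\Ker_Y$. Let $\D(G/N)_Y$ be the subcategory generated by those of them which lie in $\D(G/N)$.
\end{Definition}

We will see that $\Ker_e=\Ker_Y$ for $Y=\{x\in\N:e\notin\overline{Gx}\}$, and that $\D(G/N)_Y=\D(G/N)_{\deg}$ when $Y$ is the set of irregular nilpotents.

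\subsubsection{Parabolic Generators}
A \emph{datum} $(P,E)$ consists of a parabolic $P\supseteq B$, with Levi subgroup $L\supseteq T$, and a simple highest weight module $E$ for $\fl'=[\fl,\fl]$ with regular central character. Write $\fu$ for the nilradical of $\mathfrak p$ and $\fz$ for the center of $\fl$. Let $U=U\g$ act on $G$ by left-invariant differential operators, and set
\[\M(P,E)=U\otimes_{U(\fl'\oplus\fu)}E,\qquad \K(P,E)=D_G\otimes_U\M(P,E)\in\D(G/N).\]
For example, $\K(P,\C)$ is the pullback of the sheaf of differential operators on $G/[P,P]$. Let $\I(P,E)$ be the two-sided ideal of $\D(G)$ generated by $\K(P,E)$. The associated variety of $\Ann E$ is the closure of a nilpotent orbit in $\fl'$, and we let $\OO(P,E)$ be the orbit of $G$ induced from it \cite{LS}.

The highest weight of $E$ is $w\lambda-\rho_L$, where $\lambda$ is regular antidominant and $w$ lies in the integral Weyl group $W_\lambda$ of $\lambda$ in $L$.

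\begin{Definition}
The datum is \emph{rigid} if the $\lambda$-integral roots of $L$ form a subsystem of full rank, and the two-sided cell of $w$ meets no proper standard parabolic subgroup of $W_\lambda$. We write $\mathcal R_Y$ for the set of rigid data with $\OO(P,E)\subseteq Y$.
\end{Definition}

Every finite-dimensional $E$ is rigid, and then $\OO(P,E)$ is the Richardson orbit of $P$. The definition is modeled on rigid nilpotent orbits. Families of induced primitive ideals were studied, as subsets of the spectrum of $U$, by Soergel \cite{SoePrime} and Borho--Joseph \cite{BJ}.

\subsection{Statement of Main Results}

\subsubsection{The Universal Case}

\begin{Theorem}\label{main}
Let $G$ be any connected reductive group and $Y\subseteq\N$ any closed $G$-stable subset. The objects $\K(P,E)$ with $(P,E)\in\mathcal R_Y$ generate $\D(G/N)_Y$ as a right $\HN$-category, and generate $\I_Y$ as an ideal.

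Only finitely many ideals $\I(P,E)$ arise from $\mathcal R_Y$. A subset of $\mathcal R_Y$ generates, in either sense, if and only if it represents each of the maximal ones.
\end{Theorem}

For the kernel attached to one nilpotent $e$, the condition on the datum is simply $e\notin\overline{\OO(P,E)}$. Here are some explicit cases. The first contains Theorem \ref{gannon}.

\begin{Corollary}\label{examples}
In the following, generation is as a right $\HN$-category.
\begin{enumerate}
\item For any $G$, the category $\D(G/N)_{\deg}$ is generated by the $[P,P]$-monodromic objects for $P$ of rank one, together with $\K(P,\C^2)$ for those $P$ with $[L,L]\cong\mathrm{PGL}_2$.
\item For $G=\mathrm{SL}_n$ and any $Y$, the category $\D(G/N)_Y$ is generated by the $[P,P]$-monodromic objects for the $P$ whose Richardson orbit lies in $Y$. It is necessary and sufficient to use one such $P$ for each of the finest partitions $\pi$ of $n$ with $\OO_{\pi^t}\subseteq Y$, where $\pi$ gives the block sizes.
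\item Let $G$ be simple, simply connected and simply laced, and let $e$ be subregular. The corresponding category is generated by the $[P,P]$-monodromic objects for $P$ of rank two.
\item If $G$ is simple and not of type $A$, and $Y$ is the closure of the minimal orbit, then there is no set of parabolics whose $[P,P]$-monodromic objects generate $\D(G/N)_Y$.
\end{enumerate}
\end{Corollary}

\subsubsection{The Whole Kernel}
One would like Theorem \ref{main} to hold for the whole kernel. It does so after left completion, and essentially never without it.

\begin{Theorem}\label{whole}
An object $\F\in\D(G)$ lies in $\Ker_Y$ if and only if every truncation $\tau^{\ge -n}\F$ lies in $\I_Y$. The equality $\D(G/N)\cap\Ker_Y=\D(G/N)_Y$ holds if and only if $Y=\emptyset$ or $Y=\N$.
\end{Theorem}

\subsubsection{Serre Ideals}
An ideal is \emph{Serre} if it is generated, under shifts and colimits, by a subcategory of the heart closed under subquotients, extensions and direct sums. The ideals $\I_Y$ are examples. Call a set $S$ of prime ideals of $U$ \emph{stable} if, for $\fP\in S$ and every finite-dimensional $G$-module $V$, all primes containing $\Ann(V\otimes U/\fP)$ lie in $S$.

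The module $\M=\M(P,E)$ is free over $U\fz=\cO(\fz^*)$, which acts by endomorphisms. For a closed subvariety $\Omega\subseteq\fz^*$, put $\M_\Omega=\M\otimes_{\cO(\fz^*)}\cO(\Omega)$. For a point $z$, the module $\M_z$ is induced from $E\otimes\C_z$. Let $\I(P,E,\Omega)$ be the ideal generated by the $D_G\otimes_U\M_{\Omega+\nu}$, for $\nu\in X^\bullet(L)$. Thus $\I(P,E,\fz^*)=\I(P,E)$.

\begin{Theorem}\label{serre}
The Serre ideals of $\D(G)$ are in bijection with the stable sets of prime ideals of $U$. An ideal of $\D(G)$ is Serre if and only if it is a sum of ideals $\I(P,E,\Omega)$, and the data can always be chosen rigid.
\end{Theorem}

The bijection is elementary. The substance is that the induced modules generate a Serre ideal without the use of subquotients. This fails for singular central characters (Remark \ref{singular}). We do not classify the ideals that are not Serre.

\subsubsection{General $G$-Categories}
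Following \cite{DF}, the singular support $\mathrm{SS}(\cC)$ of a dualizable $G$-category is the smallest closed $G$-stable cone $C\subseteq\g^*$ such that the cohomology modules of all matrix coefficients have singular support in $G\times C$.

\begin{Theorem}\label{cats}
Let $\cC$ be a right $G$-category.
\begin{enumerate}
\item Suppose $\cC$ has a $t$-structure compatible with the action, and is generated by compact objects lying in $\cC^{\le0}$. An eventually coconnective $c\in\cC$ satisfies $c\star\W_e=0$ for all $e\in\N\setminus Y$ if and only if it lies in the $G$-subcategory generated by the $\cC\star\K(P,E)$ with $(P,E)\in\mathcal R_Y$.
\item If $\cC$ is dualizable and $\cC^{M,\chi}=0$, then $e\notin\mathrm{SS}(\cC)$.
\end{enumerate}
\end{Theorem}

Part (1) applies to $\g$-modules and to $\D$-modules on a smooth $G$-variety. Dhillon and F\ae rgeman prove the converse of (2). They prove (2) when $\mathrm{SS}(\cC)\subseteq\N$, and leave the general case open \cite[\S1.7]{DF}.

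\subsection{Outline of Paper}
Section \ref{prelim} transfers the problem to Harish-Chandra bimodules and reduces it to individual central characters. Section \ref{whit} expresses $\Ker_e$ through associated varieties. Section \ref{catO} contains the arguments in category $\cO$, and Section \ref{proofs} proves the theorems. Other ground fields are treated in Remark \ref{fields}.

\section{Categorical Preliminaries}\label{prelim}

\subsection{Conventions}
We use the language of groups acting on DG categories as set out in \cite[Section 2]{Gan}. The subcategory \emph{generated} by some objects is their closure under shifts and colimits; it is closed under direct summands. Ideals are two-sided and closed under shifts and colimits. We suppress shifts in the normalization of pullback and averaging functors. The letters $V,V'$ denote finite-dimensional $G$-modules, and $Z$ is the center of $U$.

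A \emph{bimodule} means a Harish-Chandra bimodule, that is, a left $U$-module with a rational $G$-action for which the action map is equivariant. Their derived category $\HC$ is monoidal under $\otimes^L_U$ and is generated by the objects $V\otimes U$. Its compact objects are the complexes with finitely generated total cohomology. The \emph{translates} of $X$ are the products $V\otimes X\otimes V'$ with these generators, so an ideal of $\HC$ is a subcategory closed under shifts, colimits and translation. A finitely generated bimodule has finite length if $Z$ acts on either side through a finite-dimensional quotient \cite{BG}.

\subsection{Ideals and Harish-Chandra Bimodules}
Taking weak invariants on the left and then on the right gives forgetful functors
\[\HC\longrightarrow\g\text{-mod}\xrightarrow{\ \Loc\ }\D(G),\qquad\Loc(R)=D_G\otimes_UR.\]
Their right adjoints, the averaging functors, are $\Av(R)=\cO(G)\otimes R$ and global sections. All four functors are $t$-exact and conservative. We say that an object of $\HC$ or $\g$-mod \emph{lies in} an ideal $\I\subseteq\D(G)$ if its image does.

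\begin{Lemma}\label{dict}
The objects of $\HC$ lying in $\I$ form an ideal, and this gives a bijection between the ideals of $\D(G)$ and those of $\HC$. Moreover:
\begin{enumerate}
\item An object lies in $\I$ if and only if its average does. The forgetful and averaging functors carry generators of either of two corresponding ideals to generators of the other.
\item The annihilator of a left $G$-category $\cC$ corresponds to the annihilator of $\cC^{G,w}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the theorem of Gaitsgory and Lurie \cite{Ber}, $\cC\mapsto\cC^{G,w}$ is an equivalence from $G$-categories to $\HC$-module categories. Its inverse forms $\cO(G)$-modules, so that $\oblv$ is the free module functor and $\Av$ forgets the module structure. Both constructions preserve full subcategories. Free modules generate $\cC$, and each $X\in\cC^{G,w}$ is a summand of $\Av\oblv X=\cO(G)\otimes X$. Applying this to the two actions on $\D(G)$ gives the bijection and (1). Part (2) follows from the formula $\oblv(X)\star c\simeq\oblv(X\otimes\Av c)$, for $X\in\HC$ and $c\in\cC$.
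\end{proof}

From now on we identify corresponding ideals.

\subsection{Serre Ideals}
Every cohomology object of an object in a Serre ideal lies in that ideal. Conversely, an eventually coconnective object lies in a Serre ideal if its cohomology does. By Lemma \ref{dict} and $t$-exactness, an ideal is Serre in $\D(G)$ exactly when it is Serre in $\HC$. So Serre ideals correspond to the translation-stable Serre subcategories of finitely generated bimodules.

\begin{Proposition}\label{primes}
A finitely generated $U$-module $R$ lies in a Serre ideal $\I$ if and only if $U/\fP$ does for all primes $\fP\supseteq\Ann R$. The map $\I\mapsto\{\fP:U/\fP\in\I\}$ is a bijection from Serre ideals to stable sets. Sums of Serre ideals are Serre, and correspond to unions.
\end{Proposition}

\begin{proof}
Generators $r_1,\dots,r_n$ of $R$ give, by adjunction, a map of bimodules $U\to\Av(R)^n$. Its kernel is the largest two-sided ideal killing the $r_i$, which is $\Ann R$. So $R\in\I$ implies $U/\fP\in\I$ for all $\fP\supseteq\Ann R$. Conversely, $\Ann R$ contains a product of such primes. Hence $R$ has a finite filtration whose layers are quotients of sums of the $U/\fP$.

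It follows that the set attached to $\I$ is stable and determines $\I$. Given a stable $S$, consider the finitely generated bimodules such that all primes containing the left annihilator lie in $S$. They form a Serre subcategory. Right translation does not change the left annihilator. Left translation preserves the subcategory, by stability and the filtration above. This gives the inverse map, and the same filtration gives the claim about sums.
\end{proof}

In particular, the Serre ideal generated by $R$ corresponds to the set
\begin{equation}\label{closure}
\{\fP:\fP\supseteq\Ann(V\otimes R)\text{ for some }V\}.
\end{equation}
This set is stable because the annihilator of $V\otimes R$ depends only on $V$ and $\Ann R$, and does so monotonically.

\subsection{Reduction to Central Characters}
Write $Z=\C[z_1,\dots,z_r]$. For a character $\zeta$ of $Z$, the \emph{fiber} $X_\zeta=\C_\zeta\otimes^L_ZX$ is the iterated cone of the maps $z_i-\zeta(z_i)$. On bimodules we use the left action unless we say otherwise. The criterion below takes the place of the field-valued points used in \cite{Gan}.

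\begin{Proposition}\label{criterion}
Let $\I$ be the ideal generated by countably many compact objects $C_i\in\HC$. If every fiber of every $C_i$ lies in a Serre ideal contained in $\I$, then $\I$ is Serre.
\end{Proposition}

The proof needs three lemmas. The first is the countability argument of Amitsur and Dixmier.

\begin{Lemma}\label{count}
A complex $C$ of $Z$-modules whose cohomology has countable dimension, and whose fibers all vanish, is zero.
\end{Lemma}

\begin{proof}
By induction on $r$, the cone of $z_1-a$ vanishes for every $a\in\C$. So $H^*(C)$ is a vector space over $\C(z_1)$, a field of uncountable dimension over $\C$.
\end{proof}

\begin{Lemma}\label{fibers}
Let $\I$ be an ideal generated by countably many compact objects of $\HC$. A compact object $X$ whose fibers lie in $\I$ itself lies in $\I$.
\end{Lemma}

\begin{proof}
As a subcategory, $\I$ is generated by countably many compact objects, the translates of the given ones. Starting from $X$, repeatedly cone off a basis of the maps from shifts of these objects, and take the colimit. This gives a map $X\to X'$ with cone in $\I$, where $X'$ is right orthogonal to $\I$ and has cohomology of countable dimension. Each fiber $X'_\zeta$ lies in $\I$, since $X_\zeta$ does, and is also right orthogonal to $\I$. So it vanishes, and $X'=0$ by Lemma \ref{count}.
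\end{proof}

\begin{Lemma}\label{subq}
For compact $X$, the simple subquotients of $H^*(X)$ are exactly the composition factors of the $H^*(X_\zeta)$. The same holds for the right action of $Z$.
\end{Lemma}

\begin{proof}
One inclusion follows from long exact sequences. Let $H'/H''$ be a simple subquotient of $H=H^i(X)$, with left central character $\zeta$, and put $t=z_1-\zeta(z_1)$. The increasing subbimodules $\{h\in H:t^nh\in H''\}$ stabilize. Since $tH'\subseteq H''$, it follows that $t^nH\cap H'\subseteq H''$ for large $n$. So $H'/H''$ is a subquotient of $H/t^nH$, and hence of $H/tH\subseteq H^i(\operatorname{cone}t)$. Repeat with $z_2,\dots,z_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $\I'$ be the sum of the Serre ideals contained in $\I$. Let $\mathcal A$ be the Serre subcategory of finitely generated bimodules all of whose simple subquotients lie in $\I'$. Left translation commutes with right fibers, and vice versa, so $\mathcal A$ is translation-stable by Lemma \ref{subq}. By Lemmas \ref{subq} and \ref{fibers}, $\mathcal A$ is contained in $\I$. By Lemma \ref{subq} and the hypothesis, it contains each $H^*(C_i)$. Hence $\mathcal A$ generates $\I$.
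\end{proof}

\section{Generalized Whittaker Functors}\label{whit}

Write $\V(R)\subseteq\g^*$ for the associated variety of a finitely generated module, and $\V(\Ann R)$ for that of $U/\Ann R$.

\begin{Proposition}\label{kernel}
An object lies in $\Ker_e$ if and only if all its cohomology objects do. The category $\I_Y$ is a Serre ideal, and a finitely generated $U$-module $R$ lies in it if and only if $\V(\Ann R)\cap\N\subseteq Y$.
\end{Proposition}

This rests on an exactness statement due to Ginzburg \cite{Gin} and Losev \cite{Los}. We recall a proof, as we need it without a central character. Put $Q=U\otimes_{U\mathfrak m}\C_\chi$.

\begin{Lemma}\label{exact}
For a finitely generated bimodule $X$, the complex $X\otimes^L_UQ$ is concentrated in degree zero. It vanishes if and only if $e\notin\V(X)$.
\end{Lemma}

\begin{proof}
Put $A=\chi+\mathfrak m^\perp$. We use the following facts \cite{GG}, \cite[\S1]{Gin}. The Kazhdan filtration on $Q$ is bounded below, with associated graded $\cO(A)$. The action map $G\times A\to\g^*$ is smooth. Finally, a one-parameter group of conjugations composed with dilations contracts $A$ to $e$.

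Give $X$ a $G$-stable good filtration. Lift an equivariant graded free resolution of $\operatorname{gr}X$ to a resolution of $X$ by bimodules $V_j\otimes U$, free as right modules. Then $X\otimes^L_UQ$ is a complex with terms $V_j\otimes Q$. Its Kazhdan filtration is bounded below in each term, and its associated graded computes the derived restriction of $\operatorname{gr}X$ to $A$.

Since $\operatorname{gr}X$ is equivariant and $G\times A\to\g^*$ is flat, this restriction is concentrated in degree zero. So the same is true of $X\otimes^L_UQ$, which vanishes exactly when $\V(X)\cap A=\emptyset$. As $\V(X)$ is a closed $G$-stable cone, the contraction shows that this means $e\notin\V(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
We have $\W_e^{G,w}=\g\text{-mod}^{M,\chi}$, which is generated by $Q$ because $M$ is unipotent. By Lemma \ref{dict},
\begin{equation}\label{kerQ}
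X\in\HC\text{ lies in }\Ker_e\iff X\otimes^L_UQ=0.
\end{equation}
The module $Q$ has finite projective dimension, so Lemma \ref{exact} shows that $-\otimes^L_UQ$ is $t$-exact on $\HC$. This gives the first claim, in $\HC$ and then in $\D(G)$. It also shows that the bimodules in $\Ker_Y$ are closed under subquotients, extensions, sums and translation. The Serre ideal they generate is $\I_Y$. The last claim follows from Proposition \ref{primes} and Lemma \ref{exact}, applied to $U/\Ann R$.
\end{proof}

In particular $\Ker_e\subseteq\Ker_{e'}$ whenever $e\in\overline{Ge'}$. This gives the description of $\Ker_e$ stated in the introduction.

\begin{Lemma}\label{GN}
We have $\D(G/N)_Y=\I_Y\cap\D(G/N)$. If an ideal $\I$ is generated by objects $\K(P,E)$, then these objects generate $\I\cap\D(G/N)$ as a right $\HN$-category. If $Y$ is the set of irregular nilpotents, then $\D(G/N)_Y=\D(G/N)_{\deg}$.
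\end{Lemma}

\begin{proof}
Right $N$-averaging is continuous, preserves ideals and bounded objects, and is the identity on $\D(G/N)$. Applying it to the heart of $\I_Y$ gives the first claim.

The object $\K=\K(P,E)$ is weakly equivariant on the left, so $D_G\star\K\simeq\cO(G)\otimes\K$ is a sum of copies of $\K$. Since $D_G$ generates $\D(G)$, the ideal of $\K$ is generated by the objects $\K\star\mathcal G$ with $\mathcal G\in\D(G)$. Their right $N$-averages lie in $\K\star\HN$. This gives the second claim.

For regular $e$ we may take $(M,\chi)=(N^-,\psi)$, and then $\D(G/N)_Y\subseteq\D(G/N)_{\deg}$. For the reverse inclusion we use two results of \cite{Gan}. By Proposition 1.3 there, each object of $\D(N\backslash G/_\psi N^-)$ is the Whittaker average of an object of $\HN$. By Theorem 1.8 there, $\D(G/N)_{\deg}$ is $\HN$-stable. Hence $\D(G/N)_{\deg}\star\W_e=0$.
\end{proof}

\section{Computations in Category $\cO$}\label{catO}

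\subsection{Recollections}
Let $\Delta(\mu)$ and $\LL(\mu)$ be the Verma and simple modules of highest weight $\mu-\rho$. Let $\Phi$ be the root system of $G$, and let $\Phi_\mu$ and $W_\mu$ be the integral root system and integral Weyl group of $\mu$. Dominance is relative to $\Phi_\mu$. We use the following standard results. In each, weights can be chosen so that only representations of $G$ are involved.

\begin{itemize}
\item[(O1)] The left annihilator of a simple bimodule is $\Ann\LL(\mu)$ for some $\mu$ \cite{Duf}. Its associated variety is the closure of one nilpotent orbit \cite{Jos}. For $R\in\cO$ we have $\V(\Ann R)=G\cdot\V(R)$ \cite{BoB}.

\item[(O2)] Let $\lambda$ be regular dominant. The functor $-\otimes_U\Delta(\lambda)$ is an equivalence from finitely generated bimodules with the right central character of $\lambda$ to modules in $\cO$ with weights in $\lambda-\rho+X^\bullet(T)$. It commutes with left translation \cite[Theorem 5.9]{BG}.

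\item[(O3)] A projective functor is a summand of some $V\otimes-$ on modules with a given generalized central character. Between regular central characters, each is a sum of summands of composites of translation equivalences and wall-crossing functors. For any central character, the identity is a summand of translation out to a regular character followed by translation back \cite[\S3]{BG}. Each simple object of $\cO$ is the translate onto walls of a simple object with regular central character \cite[Chapter 7]{Hum}.

\item[(O4)] Let $\mu$ be regular and let $\theta$ be a wall-crossing functor with $\theta\LL(\mu)\ne0$. Then there is a complex $\LL(\mu)\hookrightarrow\theta\LL(\mu)\twoheadrightarrow\LL(\mu)$ whose middle cohomology is semisimple. This is Vogan's form \cite{Vog1} of the Kazhdan--Lusztig conjecture; see \cite[\S8.10]{Hum}. It is a theorem by \cite{BB,BK}, together with \cite[Theorem 11]{Soe} for nonintegral weights.

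\item[(O5)] Let $\lambda$ be regular antidominant, and order $W_\lambda$ as in \cite{KL}, so that $1$ is the largest element. If $x\le_Lw$, then $\Ann\LL(w\lambda)\subseteq\Ann\LL(x\lambda)$. If $x\le_Rw$, then $\LL(x\lambda)$ is a composition factor of some $V\otimes\LL(w\lambda)$ \cite{Vog2,Jan}. Hence, if $x\le_{LR}w$, then $\LL(x\lambda)$ lies in the Serre ideal generated by $\LL(w\lambda)$.
\end{itemize}

\subsection{The Ideal of a Regular Simple Bimodule}
The next statement is the form of the cell filtration that we need.

\begin{Proposition}\label{regular}
Let $X$ be a simple bimodule whose two central characters are regular. Any ideal $\I$ containing $X$ contains the Serre ideal generated by $X$.
\end{Proposition}

\begin{proof}
The \emph{regular part} of a bimodule of finite length is its summand with regular generalized central characters on both sides. Let $\mathcal A$ consist of the bimodules of finite length which equal their regular part and whose composition factors lie in $\I$.

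Let $X'\in\mathcal A$ be simple, and let $\theta$ be a wall-crossing functor with $\theta X'\neq0$. Both $X'$ and $\theta X'$ lie in $\I$. So does the middle cohomology of the complex $X'\hookrightarrow\theta X'\twoheadrightarrow X'$ given by (O2) and (O4). As it is semisimple, its simple summands lie in $\I$. Thus $\theta X'\in\mathcal A$. Translation equivalences preserve simplicity. By (O3), $\mathcal A$ is therefore preserved by all projective functors between regular central characters. The antipode of $U$ exchanges left and right and carries ideals to ideals, so the same holds on the right.

Let $\mathcal B$ consist of the bimodules of finite length all of whose translates have regular part in $\mathcal A$. It is a translation-stable Serre subcategory, and we have just shown that it contains $X$. By (O3), a simple object of $\mathcal B$ is a summand of a translate of the regular part of one of its own translates. Hence $\mathcal B\subseteq\I$.
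\end{proof}

\begin{Remark}\label{singular}
Regularity is needed. Let $G$ be simple and simply connected, and let $X=U/\Ann\Delta(0)$. Since $X$ has singular central character, it annihilates every finite-dimensional module, and so does the ideal it generates. But the trivial module is a subquotient of $V\otimes\Delta(0)$ when $V$ has highest weight $\rho$. So the Serre ideal generated by $X$ contains the trivial bimodule, and the ideal generated by $X$ is not Serre.
\end{Remark}

\subsection{From Modules to Bimodules}
If $R$ is a weakly $B$-equivariant $U$-module, the algebraic induction $\Ind_B^GR$ is a subbimodule of $\Av(R)$. The de Rham complex $J^\bullet$ of the affine space $B/T$ is a finite injective resolution of the trivial $B$-module. So derived induction is the continuous functor
\[F(R)=\Ind_B^G(R\otimes J^\bullet).\]
It commutes with the left action of $Z$, and so with fibers.

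\begin{Lemma}\label{induction}
Let $R$ be a weakly $B$-equivariant $U$-module.
\begin{enumerate}
\item If the underlying $U$-module of $R$ lies in an ideal, so does $F(R)$.
\item If $R$ is finitely generated, then $F(R)$ is compact.
\item Let $\mu$ be regular and let $\lambda\in W_\mu\mu$ be dominant. For $R=\LL(\mu)\otimes\C_{\rho-\lambda}$, with its natural $B$-action, $F(R)$ is the simple bimodule corresponding to $\LL(\mu)$ under (O2).
\end{enumerate}
\end{Lemma}

\begin{proof}
Each $J^i$ is a sum of summands of $\cO(B)$, and $\Ind_B^G(R\otimes\cO(B))\simeq\Av(R)$. This gives (1). For (2), resolve $R$ by modules $U\otimes A$ with $A$ a finite-dimensional $B$-module. Then use that $F$ has bounded amplitude and that $F(U\otimes A)=U\otimes R\Gamma(G/B,A)$ is compact.

For (3), Frobenius reciprocity gives
\[\operatorname{Hom}_G(V,H^iF(R))=H^i(\mathfrak n,V^*\otimes\LL(\mu))_{\lambda-\rho}.\]
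For $i=0$ this is $\operatorname{Hom}_\g(V\otimes\Delta(\lambda),\LL(\mu))$. So $H^0F(R)$ is the value at $\LL(\mu)$ of the right adjoint of the equivalence (O2). For general $i$, by the Casselman--Osborne lemma, only the summand of $V^*\otimes\LL(\mu)$ with the generalized central character of $\lambda$ contributes. As $\lambda$ is dominant, this summand has no weight strictly above $\lambda-\rho$. It therefore has no $i$-cochains of weight $\lambda-\rho$ for $i>0$.
\end{proof}

\subsection{Reduction to Rigid Data}
We first record two properties of induced modules. The variety $\V(\M_z)$ is $\V(E)+\fu$, so (O1) gives
\begin{equation}\label{variety}
\V(\Ann\M(P,E)_z)=\overline{\OO(P,E)}\qquad\text{for all }z\in\fz^*.
\end{equation}
Next let $A$ be an irreducible $L$-module on which $\fz$ acts by $\nu$, and let $E'$ be a simple subquotient of $A\otimes E$. Choose $V$ containing $A$ as an $L$-submodule. The tensor identity shows that
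\begin{equation}\label{translate}
\M(P,E')_{\Omega+\nu}\ \text{ is a subquotient of }\ V\otimes\M(P,E)_\Omega.
\end{equation}

\begin{Proposition}\label{rigid}
We have the following.
\begin{enumerate}
\item Let $\lambda$ be regular antidominant, let $I$ be a set of simple roots of $\Phi_\lambda$, and let $w\in W_I$. Then $\Ann\LL(w\lambda)=\Ann\M(P,E)_z$ for some datum and some $z$. Up to conjugation by the Weyl group, $\Phi_L=\Phi\cap\mathbb QI$, and $E$ has integral root system $\Phi_I$ and parameter the restriction of $w\lambda$.
\item Every simple bimodule generates the same Serre ideal as some $\LL(w\lambda)$ with $\lambda$ regular antidominant, and as some $\M(P,E)_z$ with $(P,E)$ rigid.
\end{enumerate}
\end{Proposition}

We use two classical lemmas. The second goes back to Duflo \cite{Duf}, and plays the part of the Fourier transforms in \cite{Gan}.

\begin{Lemma}\label{simple}
Let $\mu-\rho$ be the highest weight of $\M_z$. If $\langle\mu,\alpha^\vee\rangle\notin\Z_{\ge0}$ for all roots $\alpha$ of $\fu$, then $\mu$ is regular and $\M_z=\LL(\mu)$.
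\end{Lemma}

\begin{proof}
Regularity follows from the hypothesis and the regularity of $E$. The hypothesis holds for every weight in $W_L\mu$. By strong linkage, the composition factors of $\M_z$ therefore have parameters in $W_L\mu$. So any nonzero submodule meets the $\fz$-weight space of weight $z$. That space is the simple module $E$, and it generates $\M_z$.
\end{proof}

\begin{Lemma}\label{borel}
The ideal $\Ann\LL(\mu)$ is unchanged if $B$ is replaced by another Borel subgroup containing $T$ with the same positive roots in $\Phi_\mu$.
\end{Lemma}

\begin{proof}
Following a minimal gallery, we may assume that the two Borel subgroups differ by one nonintegral root. They then lie in a rank-one parabolic, with Lie algebra $\fl\oplus\fu$. The two simple modules are the simple quotients of modules induced from $\fl$-modules $E_1$ and $E_2$. These are Verma modules with the same central character, so $\Ann E_1=\Ann E_2$.

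Let $p:U\to U\fl$ be the projection along $\fu^-U+U\fu$. The $i$-th simple module is generated by its top $\fz$-weight space $E_i$, and every nonzero submodule meets $E_i$. So $u$ annihilates it if and only if $p(UuU)\subseteq\Ann E_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
For (1), choose a rational coweight $x$ which vanishes on $I$, is positive on the other simple roots of $\Phi_\lambda$, and is otherwise generic. Declare a root positive if it is positive on $x$, or if it lies in $\Phi^+\cap\mathbb QI$. This positive system agrees with the old one on $\Phi_\lambda$, and it makes $\Phi_L=\Phi\cap\mathbb QI$ a standard Levi subsystem. Also $\Phi_L\cap\Phi_\lambda=\Phi_I$.

By Lemma \ref{borel}, we may compute the annihilator with the new Borel subgroup. Since $\lambda$ is regular antidominant and $w\in W_L$, the weight $w\lambda$ satisfies the hypothesis of Lemma \ref{simple}. So the simple module is induced from $L$. Conjugating the new Borel subgroup back to $B$ does not change two-sided ideals.

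For (2), by (O1) and Proposition \ref{primes} we may replace the bimodule by some $\LL(\mu)$. By (O3), $\LL(\mu)$ is a translate of a regular simple module $\LL(w\lambda)$. By adjunction, $\LL(w\lambda)$ embeds in a translate of $\LL(\mu)$. So the two generate the same Serre ideal. Choose $I$ minimal such that the two-sided cell of $w$ meets $W_I$. By (O5) we may assume $w\in W_I$, and we apply (1). The resulting datum is rigid by the minimality of $I$, since each two-sided cell of $W_I$ lies in a two-sided cell of $W_\lambda$.
\end{proof}

\section{Classification of Kernels and Serre Ideals}\label{proofs}

\subsection{Ideals Generated by Induced Modules}

\begin{Proposition}\label{family}
For any datum and any nonempty closed $\Omega\subseteq\fz^*$, the ideal $\I(P,E,\Omega)$ is the Serre ideal generated by $\M_\Omega$. It is generated by countably many compact objects of $\HC$. It is contained in $\I_Y$ if and only if $\OO(P,E)\subseteq Y$.
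\end{Proposition}

\begin{proof}
Give $\M_{\Omega+\nu}$ the weakly $B$-equivariant structure which fixes its cyclic highest weight vector and commutes with $\cO(\Omega+\nu)$. Let $\I_0$ be the ideal generated by the objects
\[C_{\nu,\kappa}=F(\M_{\Omega+\nu}\otimes\C_\kappa),\qquad\nu\in X^\bullet(L),\ \kappa\in X^\bullet(T).\]
By Lemma \ref{induction}, these are compact and $\I_0\subseteq\I(P,E,\Omega)$.

Fix $z\in\Omega$. The module $\M_{\Omega+\nu}$ is free over $\cO(\Omega+\nu)$. Resolving the residue field at $z+\nu$ by free modules shows that $F(\M_{z+\nu}\otimes\C_\kappa)\in\I_0$ for all $\nu$ and $\kappa$. Take $\nu$ sufficiently negative on the coroots of $\fu$. Then $\M_{z+\nu}$ is simple with regular central character, by Lemma \ref{simple}. For a suitable $\kappa$, Lemma \ref{induction}(3) shows that $\I_0$ contains the corresponding simple bimodule $X$.

By Proposition \ref{regular}, $\I_0$ contains the Serre ideal $\mathcal S_z$ generated by $X$. The module $\M_{z+\nu}$ is a quotient of $X$. By \eqref{translate}, $\mathcal S_z$ therefore contains $\M_{z+\nu'}$ for every $\nu'\in X^\bullet(L)$.

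The center $Z$ acts on $\M_{\Omega+\nu}$ through a finite homomorphism to $\cO(\Omega+\nu)$. It follows that
\begin{equation}\label{fiberC}
\text{each fiber of }C_{\nu,\kappa}\text{ is a finite extension of shifts of objects }F(\M_{z+\nu}\otimes\C_\kappa),\ z\in\Omega.
\end{equation}
By Lemma \ref{induction}(1), these fibers lie in the Serre ideal $\sum_z\mathcal S_z\subseteq\I_0$. So $\I_0$ is Serre, by Proposition \ref{criterion}.

The $B$-fixed generator of $\M_{\Omega+\nu}$ gives a map $U\to H^0(C_{\nu,0})$ whose composite with evaluation $H^0(C_{\nu,0})\to\M_{\Omega+\nu}$ is onto. As $\I_0$ is Serre, it contains $\M_{\Omega+\nu}$. Hence $\I_0=\I(P,E,\Omega)$. By \eqref{translate}, this is the Serre ideal generated by $\M_\Omega$.

If this ideal lies in $\I_Y$, then so does $\M_z$, and $\OO(P,E)\subseteq Y$ by \eqref{variety} and Proposition \ref{kernel}. Conversely, suppose $\OO(P,E)\subseteq Y$ and $e\in\N\setminus Y$. All the $\M_{z+\nu}$ lie in $\Ker_e$. By \eqref{fiberC} and \eqref{kerQ}, all fibers of $C_{\nu,\kappa}\otimes^L_UQ$ vanish. This complex is then zero by Lemma \ref{count}. So the Serre ideal $\I_0$ lies in $\Ker_Y$, and hence in $\I_Y$.
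\end{proof}

There are only countably many rigid data. Indeed, if the integral roots of $\lambda$ have full rank in $\Phi_L$, then $\lambda\in\frac1m\Z\Phi_L$ for an integer $m$ depending only on $L$.

\begin{proof}[Proof of Theorem \ref{serre}]
The bijection is Proposition \ref{primes}. Sums of ideals $\I(P,E,\Omega)$ are Serre by Propositions \ref{family} and \ref{primes}. For the converse, it is enough to treat the Serre ideal $\I$ generated by one bimodule $R=U/\fP$.

Enumerate the finite products of the ideals $\Ann(V\otimes R)$ as $I_1,I_2,\dots$. By \eqref{closure}, a finitely generated module lies in $\I$ if and only if some $I_n$ kills it. For a rigid datum, let
\[\Omega_n=\{z\in\fz^*:I_n\M_z=0\}.\]
Since $\M$ is free over $\cO(\fz^*)$, this set is closed, and with its reduced structure $I_n\M_{\Omega_n}=0$. So $\I(P,E,\Omega_n)\subseteq\I$.

Let $\I'$ be the sum of these ideals over all rigid data and all $n$. It is Serre and is generated by countably many compact objects. By Proposition \ref{rigid}(2), it contains every simple bimodule in $\I$. It thus contains the fibers of $R$, and so $R$ itself by Lemma \ref{fibers}. Hence $\I'=\I$.
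\end{proof}

\subsection{The Universal Case}

\begin{Lemma}\label{test}
Let $\I'$ be a countable sum of ideals $\I(P,E)$ with $\OO(P,E)\subseteq Y$. Suppose $\I'$ contains every $\LL(w\lambda)\in\I_Y$ with $\lambda$ regular antidominant. Then $\I'=\I_Y$.
\end{Lemma}

\begin{proof}
By Proposition \ref{family}, $\I'$ is a Serre ideal contained in $\I_Y$ and generated by countably many compact objects. By Proposition \ref{rigid}(2), it contains every simple bimodule of $\I_Y$. By Lemma \ref{fibers}, it contains every finitely generated one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the proof of Proposition \ref{rigid}(2), a module $\LL(w\lambda)\in\I_Y$ generates the same Serre ideal as some $\M(P,E)_z$ with $(P,E)$ rigid. This datum lies in $\mathcal R_Y$, by \eqref{variety}. So $\mathcal R_Y$ generates $\I_Y$ by Lemma \ref{test}, and generates $\D(G/N)_Y$ by Lemma \ref{GN}. The latter lemma also shows that any subset generating $\I_Y$ generates $\D(G/N)_Y$. The converse holds because all the $\K(P,E)$ lie in $\D(G/N)$.

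Suppose $E$ and $E'$ have parameters $w\lambda$ and $w\lambda'$ with $\lambda-\lambda'\in\Z\Phi_L$. They are related by a translation equivalence, so $\I(P,E)=\I(P,E')$ by \eqref{translate} and Proposition \ref{family}. The quotient $\frac1m\Z\Phi_L/\Z\Phi_L$ is finite. Hence rigid data give only finitely many ideals, and the maximal ones among those from $\mathcal R_Y$ generate $\I_Y$.

To see that these are all needed, we show that $\Ann\M$ is prime. Suppose $I_1I_2\M=0$. By Lemma \ref{simple}, $\M_z$ is simple for a Zariski dense set of $z$. So the two closed sets $\{z:I_j\M_z=0\}$ cover $\fz^*$. One of them is all of $\fz^*$, and then $I_j\M=0$. By Proposition \ref{primes}, if $\I(P,E)$ lies in a sum of Serre ideals, it therefore lies in one of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
The variety $G/[P,P]$ is quasi-affine, so its sheaf of differential operators generates $\D(G/[P,P])$. Thus $\K(P,\C)$ generates the $[P,P]$-monodromic objects. If $E$ is a representation of $[L,L]$, it extends to $L$, and \eqref{translate} gives $\I(P,E)=\I(P,\C)$. Similarly, if $[L,L]\cong\mathrm{PGL}_2$ and $E$ has finite even dimension, then $\I(P,E)=\I(P,\C^2)$.

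For (1)--(3) we check the hypothesis of Lemma \ref{test} and apply Lemma \ref{GN}. Let $\LL(w\lambda)\in\I_Y$, and write $w_I$ for the longest element of $W_I$. If $\Phi\cap\mathbb QI=\Phi_I$, then Proposition \ref{rigid}(1) attaches to $w_I$ a datum with $E$ finite-dimensional.

(1) The Verma module $\LL(\lambda)$ has the regular orbit, so $w\ne1$. Hence $w\le_{LR}s$ for a simple reflection $s$ of $W_\lambda$. The datum attached to $s$ has rank one, and its orbit is irregular. Apply (O5).

(2) In type $A$, every two-sided cell contains some $w_I$ \cite{KL}, and always $\Phi\cap\mathbb QI=\Phi_I$. This gives the first statement.

For the second, note that $\I(P,\C)$ depends only on the conjugacy class of $L$. Indeed, outside countably many hyperplanes in $\fz^*$, Lemmas \ref{simple} and \ref{borel} match the annihilators of the $\M_z$ for two parabolics with the same Levi subgroup, up to a shift of $z$. These annihilators have intersection $\Ann\M$.

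If $P'\subseteq P$, then $\M(P,\C)$ is a quotient of $\M(P',\C)$, so $\I(P,\C)\subseteq\I(P',\C)$. Conversely, such an inclusion of ideals gives $\Ann\M(P,\C)\supseteq\Ann(V\otimes\M(P',\C))$ for some $V$, by \eqref{closure}. Comparing supports over $Z$, we find that $\fz$ is conjugate into $\fz'$, so $L'$ is conjugate into $L$. Inclusion of these ideals is thus given by refinement of partitions, and Theorem \ref{main} applies.

(3) Here $Y$ is the complement of the regular and subregular orbits. If $w\neq1$ has a unique reduced expression, it lies in the two-sided cell of a simple reflection \cite[Proposition 3.8]{Lus}. Then $\LL(w\lambda)$ has the subregular orbit, by Proposition \ref{rigid}(1) and \eqref{variety}. So our $w$ has more than one reduced expression. By Matsumoto's theorem, one of them contains a reduced expression of some $w_I$ with $|I|=2$ as a consecutive subword. Therefore $w\le_{LR}w_I$. In the simply laced case $\Phi\cap\mathbb QI=\Phi_I$. The corresponding Richardson orbit has codimension at least four in $\N$, so it lies in $Y$.

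(4) Outside type $A$ the minimal orbit is not Richardson, and the Joseph ideal $J$ has associated variety $Y$ \cite{JosMin}. By Proposition \ref{family}, only $P=G$ could be used, and $\I(G,\C)\subseteq\I_{\{0\}}$. But $U/J$ lies in $\I_Y$ and not in $\I_{\{0\}}$. By Theorem \ref{main}, some object of $\D(G/N)_Y$ is then not in $\I_{\{0\}}$.
\end{proof}

\begin{Remark}\label{fields}
The generation statements of Theorem \ref{main} hold for split $G$ over any field $k$ of characteristic zero. The group, the nilpotent orbits and the rigid data are defined over $\mathbb Q$. Lemma \ref{dict}, Proposition \ref{primes} and Section \ref{whit} are valid over $k$, and conditions on associated varieties are insensitive to the field.

It remains to see that a finitely generated bimodule $X\in\I_Y$ lies in the ideal generated by $\mathcal R_Y$. It is defined over a finitely generated subfield $k_0$, which embeds in $\C$. The claim holds for $X\otimes_{k_0}\C$. It then holds over $k_0$, by restricting scalars and passing to a summand, and over $k$ by extending scalars.
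\end{Remark}

\subsection{The Whole Kernel}

\begin{proof}[Proof of Theorem \ref{whole}]
The first statement follows from Proposition \ref{kernel}. If $Y=\emptyset$ both categories in the second statement are zero, and if $Y=\N$ both are $\D(G/N)$. Suppose $Y$ is neither, and that the two categories are equal.

The category $\mathcal E=\D(N\backslash G/B)$ is the derived category of modules over a finite-dimensional algebra of finite global dimension; see \cite[Appendix A]{Gan}. Let $\Sigma$ be the set of its simple objects whose pullback to $G$ lies in $\I_Y$. It contains the constant sheaf, because $0\in Y$. It does not contain the skyscraper at the base point, whose ordinary Whittaker average is nonzero.

Let $\mathcal E'\subseteq\mathcal E$ consist of the complexes all of whose composition factors lie in $\Sigma$. Their pullbacks lie in $\Ker_Y$, and so in $\I_Y$ by our assumption. Since invariants agree with coinvariants \cite[\S2.2]{Gan}, the category $\I_Y^{N\times B}$ is generated by the averages of objects in the heart of $\I_Y$. These averages are bounded complexes in $\mathcal E'$. Hence $\mathcal E'$ is generated by $\Sigma$.

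On the other hand, $\mathcal E'$ is the right orthogonal of the projective covers of the simple objects outside $\Sigma$. So each compact $C\in\mathcal E$ fits into a triangle $C'\to C\to C''$, with $C''\in\mathcal E'$ and $C'$ left orthogonal to $\mathcal E'$. The object $C''$ is compact in $\mathcal E'$. It therefore lies in the thick subcategory generated by $\Sigma$ \cite[Lemma 2.2]{Nee}. Thus $C''$ and $C'$ are compact in $\mathcal E$.

Identify the Grothendieck group of compact objects with $\Z W$, by sending $w$ to the extension by zero of the constant sheaf on the corresponding Schubert cell. This basis is orthonormal for the Euler form. Let $J$ be the span of $\Sigma$. The triangles above show that
\[\Z W=J\oplus J^\perp.\]
Pushing forward to a rank-one partial flag variety and pulling back preserves $\mathcal E'$, and acts on $\Z W$ as right multiplication by $1+s$. So $J$ and $J^\perp$ are right ideals. The projection onto $J$ is therefore left multiplication by an element of $\Z W$, and its trace is divisible by $|W|$. But this trace is $|\Sigma|$, which lies strictly between $0$ and $|W|$. This is a contradiction.
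\end{proof}

\subsection{General $G$-Categories}

\begin{proof}[Proof of Theorem \ref{cats}]
For a continuous functor $\ell:\cC\to\mathrm{Vect}$, consider the matrix coefficient functor
\[\mathrm{mc}_\ell=(\ell\otimes\mathrm{id})\circ\mathrm{coact}:\cC\to\D(G).\]
It is right $G$-equivariant, and its $!$-fiber at $1$ is $\ell$. In particular, $c\star\W_e=0$ implies $\mathrm{mc}_\ell(c)\in\Ker_e$.

(1) By Theorem \ref{main}, the $G$-subcategory in the statement is the one generated by $\cC\star\I_Y$. Its objects are killed by $\W_e$ for $e\notin Y$.

For the converse, note that $\I_Y$ is generated by coherent $\D$-modules. So its inclusion into $\D(G)$ has a continuous right adjoint, which is automatically equivariant \cite[\S2.2]{Gan}. This gives a triangle $\varepsilon\to\delta_1\to\varphi$ with $\varepsilon\in\I_Y$ and $\I_Y\star\varphi=0$.

Take $\ell=\operatorname{Hom}(c',-)$ with $c'\in\cC^{\le0}$ compact. Then $\ell$ is left $t$-exact, and hence so is $\mathrm{mc}_\ell$ up to a shift \cite[\S2.2]{Gan}. Thus $\mathrm{mc}_\ell(c)$ is an eventually coconnective object of $\Ker_Y$, and lies in $\I_Y$. It follows that $\mathrm{mc}_\ell(c\star\varphi)=0$, and so $\ell(c\star\varphi)=0$. As the $c'$ generate $\cC$, we get $c\star\varphi=0$ and $c\simeq c\star\varepsilon$.

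(2) We have $\cC\star\W_e\subseteq\cC^{M,\chi}=0$, so all matrix coefficients lie in $\Ker_e$. Let $\F$ be a coherent submodule of the cohomology of one of them. It is a quotient of $\Loc(R)$ for a finitely generated $U$-submodule $R\subseteq\Gamma(G,\F)$. By Lemma \ref{dict} and Proposition \ref{kernel}, $e\notin\V(\Ann R)$.

As in the proof of Lemma \ref{exact}, $\V(\Ann R)$ then misses the open $G$-stable cone $G\cdot(\chi+\mathfrak m^\perp)$. The singular support of $\F$ lies in $G\times\V(\Ann R)$. So $\mathrm{SS}(\cC)$ lies in the complement of this open cone, which contains $e$.
\end{proof}

\begin{thebibliography}{Vog2}
\bibitem[BB]{BB} A. Beilinson and J. Bernstein, \emph{Localisation de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem[Ber]{Ber} D. Beraldo, \emph{Loop group actions on categories and Whittaker invariants}, Adv. Math. 322 (2017).
\bibitem[BG]{BG} J. Bernstein and S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980).
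\bibitem[BFO]{BFO} R. Bezrukavnikov, M. Finkelberg and V. Ostrik, \emph{Character D-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012).
\bibitem[BoB]{BoB} W. Borho and J.-L. Brylinski, \emph{Differential operators on homogeneous spaces III}, Invent. Math. 80 (1985).
\bibitem[BJ]{BJ} W. Borho and A. Joseph, \emph{Sheets and topology of primitive spectra for semisimple Lie algebras}, J. Algebra 244 (2001).
\bibitem[BK]{BK} J.-L. Brylinski and M. Kashiwara, \emph{Kazhdan--Lusztig conjecture and holonomic systems}, Invent. Math. 64 (1981).
\bibitem[DF]{DF} G. Dhillon and J. F\ae rgeman, \emph{Singular support for $G$-categories}, arXiv:2410.18360.
\bibitem[Duf]{Duf} M. Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. 105 (1977).
\bibitem[FR]{FR} J. F\ae rgeman and S. Raskin, \emph{Non-vanishing of geometric Whittaker coefficients for reductive groups}, arXiv:2207.02955.
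\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).
\bibitem[Gan]{Gan} T. Gannon, \emph{The universal category $\mathcal O$ and the Gelfand-Graev action}, arXiv:2309.12816.
\bibitem[Gin]{Gin} V. Ginzburg, \emph{Harish-Chandra bimodules for quantized Slodowy slices}, Represent. Theory 13 (2009).
\bibitem[Hum]{Hum} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.
\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.
\bibitem[Jos1]{JosMin} A. Joseph, \emph{The minimal orbit in a simple Lie algebra and its associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).
\bibitem[Jos2]{Jos} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra 93 (1985).
\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
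\bibitem[Los]{Los} I. Losev, \emph{Finite-dimensional representations of W-algebras}, Duke Math. J. 159 (2011).
\bibitem[Lus]{Lus} G. Lusztig, \emph{Some examples of square integrable representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. 277 (1983).
\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. 19 (1979).
\bibitem[Nee]{Nee} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
\bibitem[Soe1]{Soe} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).
\bibitem[Soe2]{SoePrime} W. Soergel, \emph{The prime spectrum of the enveloping algebra of a reductive Lie algebra}, Math. Z. 204 (1990).
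\bibitem[Tay]{Tay} J. Taylor, \emph{The tilting property of Whittaker averaged central sheaves}, arXiv:2606.25387.
\bibitem[Vog1]{Vog1} D. Vogan, \emph{Irreducible characters of semisimple Lie groups II}, Duke Math. J. 46 (1979).
\bibitem[Vog2]{Vog2} D. Vogan, \emph{Ordering of the primitive spectrum of a semisimple Lie algebra}, Math. Ann. 248 (1980).
\end{thebibliography}
\end{document}
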